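\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Slogic}{\ensuremath{\mathcal{S}}}
\newcommand{\KB}{\mathcal{K}}
\newcommand{\TB}{\mathcal{T}}
\newcommand{\AB}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Wset}{\mathbb{W}}
\newcommand{\Ind}{\mathtt{Ind}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\twoexp}{\textnormal{2-ExpTime}}

\title{Partially Finite Entailment in the Description Logic \Slogic:\\ A Short Proof}
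\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partially finite query entailment asks whether a query is true in all those models
of a knowledge base in which a chosen concept has finitely many elements. The main
theorem of Gogacz, Murlak, Przyby{\l}ko, Rogova, and Skrzypczak (KR 2026) states
that this problem is \twoexp-complete for conjunctive queries and the description
logic \Slogic. We give a short, self-contained proof of the upper bound, for
arbitrary ABoxes and unions of conjunctive queries. First, a rewriting of the query
turns partially finite entailment into finite entailment; its correctness takes one
unravelling and one filtration. Second, finite entailment is decided by an
elimination procedure on trees of bounded height, which are folded into a finite
countermodel by a pigeonhole argument. No normal form for infinite models and no
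coloured blocking are needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether a knowledge base (KB) entails a query depends on which of its models are
admitted. The classical semantics admits all of them, and the semantics favoured in
database theory admits only the finite ones. For the description logic \Slogic,
that is, $\mathcal{ALC}$ with transitive roles, the two disagree already on
conjunctive queries. Gogacz, Murlak, Przyby{\l}ko, Rogova, and
Skrzypczak~\cite{GMPRS} proposed a semantics that contains both as special cases.
In \emph{partially finite entailment}, a model is admitted if a distinguished
concept $F$ is finite in it. Their main theorem says that for \Slogic{} this problem
is \twoexp-complete. Their argument analyses the shape of infinite countermodels.
Ours changes the query, so that only finite countermodels have to be considered.

\paragraph{Which matches survive unravelling?}
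Take the ABox $\{A(a)\}$, the TBox
$\{A\sqsubseteq\exists t.A,\ A\sqsubseteq\exists r.F\}$, in which only $t$ is
transitive, and the queries
\[
q_1=\exists x\; t(x,x)\,,\qquad
q_2=\exists x\,\exists y\,\exists z\; t(x,y)\wedge r(x,z)\wedge r(y,z)\,.
\]
Both hold in all finite models. If only $F$ has to be finite, $q_1$ can be avoided:
use an infinite strict $t$-chain whose elements all point to one element of $F$.
But $q_2$ cannot, because two positions on any infinite $t$-path of $A$-elements
must share an $r$-successor in $F$.

The difference can be seen inside a finite model. Unravel it, keeping a single copy
of each element of $F$. A loop outside $F$ need not leave any cycle behind, whereas
a match of $q_2$ with $z$ in $F$ survives. The patterns that are sure to survive are
those that look like forests outside $F$. We will show that a query has a partially
finite countermodel exactly when some finite model avoids all small patterns of this
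kind that imply the query.

\paragraph{Contribution.}
We give a new proof of the main theorem of~\cite{GMPRS}. The upper bound is obtained
there by reducing single-role interpretations to so-called elementary ones, proving
a partially finite coloured blocking theorem, combining roles through a limit
construction, blowing up cycles, and running type elimination on blocks annotated
with subqueries; general ABoxes need a further reduction. We replace this with two
lemmas that reduce the problem to finite entailment and four that decide the latter.
The only results we import are the usual normal form of TBoxes and the lower bound,
both of which are imported in~\cite{GMPRS} too.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:reduction} contains
the reduction, and Section~\ref{sec:finite} characterises the existence of finite
countermodels. The algorithm and the main theorem follow in
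Section~\ref{sec:algorithm}, and Section~\ref{sec:conclusion} concludes.

\paragraph{Related work.}
Both special cases are known to be in \twoexp, even for richer logics:
see~\cite{GHLS} for unrestricted entailment and~\cite{GIM,DK} for finite entailment.
Hardness for \Slogic{} is due to Ib\'a\~nez-Garc\'ia et al.~\cite{IJMM}. After our
reduction one could finish by invoking Theorems~3 and~4 of Gogacz,
Ib\'a\~nez-Garc\'ia, and Murlak~\cite{GIM}. These rest on tree automata and coloured
blocking, so we prove the finite case directly instead.

To our knowledge the reduction is new, but its tools are not. Unravelling around the
elements of $F$ is a variant of the quasi-unravelling of~\cite{GMPRS} and of the
usual unravelling in the presence of nominals. Replacing a query with forest-shaped
queries that imply it is familiar from~\cite{GHLS} and from the treeification of
B\'ar\'any, Gottlob, and Otto~\cite{BGO}. We also use the rolling up of queries into
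concepts~\cite{HT} and the transitive filtration of modal logic~\cite{BRV}.

In the finite case, the choice of maximal witnesses follows Fine's selective
filtration~\cite{Fine}; related exponential bounds for one transitive role appear
in~\cite{IJMM,GMPRS}. Redirecting edges according to isomorphic subtrees of bounded
height goes back to the tree blocking of Levy and Rousset~\cite{LR}, and another
blocking construction for finite entailment is given in~\cite{BBR}. Cutting at an
unused level is in the spirit of Baker's shifting technique~\cite{Baker}. The
elimination procedure follows Pratt~\cite{Pratt}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{The description logic \Slogic.}
Each role name is either \emph{transitive} or \emph{non-transitive}. Concepts are
built from concept names, $\top$, and $\bot$ using $\neg$, $\sqcap$, $\sqcup$,
$\exists r.C$, and $\forall r.C$. A KB $\KB=(\TB,\AB)$ consists of a finite set
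$\TB$ of inclusions $C\sqsubseteq D$ (the TBox) and a finite set $\AB$ of assertions
$A(a)$ and $r(a,b)$ (the ABox). Its size is $\|\KB\|$ and its set of individuals is
$\Ind$. By introducing names for subconcepts, one can bring $\TB$ in polynomial time
to the standard normal form (see e.g.~\cite{IJMM}), in which all inclusions have the
shapes
\[\textstyle
\bigsqcap_i A_i\sqsubseteq\bigsqcup_j B_j\,,\qquad
A\sqsubseteq\forall r.B\,,\qquad A\sqsubseteq\exists r.B
\]
for concept names $A,A_i,B,B_j$. This changes models only by interpreting the new
names, so it affects none of the entailment relations below. All our TBoxes are in
normal form.

\paragraph{Interpretations.}
We write $\Sigma$ for the finite set of concept and role names in the input and,
unless stated otherwise, use only these names. An interpretation $\II$ has a
non-empty domain $\Delta^\II$ and gives concepts their usual extensions $C^\II$.
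Pairs in $r^\II$ are called \emph{$r$-edges}. We call $\II$ \emph{transitive} if
$t^\II$ is transitive for each transitive role name $t$; closing these relations
under transitivity gives $\II^*$. A \emph{model} of a TBox or KB is a transitive
interpretation that satisfies all its inclusions and assertions. Individuals denote
themselves. An element \emph{violates} $C\sqsubseteq D$ if it lies in
$C^\II\setminus D^\II$.

The \emph{type} of an element is the set of concept names it belongs to. By the
normal form, whether an element violates an inclusion of $\TB$ depends only on its
type and on the sets of types of its $r$-successors, for all $r$. A
\emph{homomorphism} is a map that preserves edges and membership in concept names;
we do not ask it to fix individuals.

\begin{fact}
\label{fact:pullback}
Let $\II\models\TB$, let $\JJ$ be transitive, and let $h\colon\JJ\to\II$ be a
homomorphism such that each $x$ has the same type as $h(x)$. If
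$h(x)\in(\exists r.B)^\II$ implies $x\in(\exists r.B)^\JJ$ for all $x$ and all
$r,B\in\Sigma$, then $\JJ\models\TB$.
\end{fact}

Indeed, inclusions of the first two shapes are inherited along $h$, and the last
assumption takes care of the third.

\paragraph{Conjunctive queries.}
A \emph{conjunctive query} (CQ) is an existentially closed conjunction of atoms
$A(x)$ and $r(x,y)$. We identify it with the finite interpretation whose elements
are its variables and whose facts are its atoms. A \emph{match} of $q$ in $\II$ is
then a homomorphism $q\to\II$, and $\II\models q$ means that one exists. A CQ is
\emph{connected} if its underlying undirected graph is. A \emph{union of CQs} (UCQ)
is a finite set $Q$ of CQs, and $\II\models Q$ means that $\II\models q$ for some
$q\in Q$. A \emph{countermodel} for $Q$ is a model of $\KB$ in which $Q$ fails.

\paragraph{Partially finite entailment.}
Let $F$ be a concept name. As in~\cite{GMPRS}, the elements of $F^\II$ are called
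\emph{critical}, and $\II$ is \emph{partially finite} if there are finitely many of
them. We write $\KB\models_F Q$ if $Q$ has no partially finite countermodel, and
$\KB\models_\fin Q$ if it has no finite one. \emph{Partially finite entailment} is
the problem of deciding $\KB\models_F Q$, given $\KB$, $F$, and $Q$.

We assume throughout that $\Ind\neq\emptyset$ and $F(a)\in\AB$ for all $a\in\Ind$.
To achieve this, take a fresh distinguished name $F'$, and add $F\sqsubseteq F'$
along with $F'(a)$ for each individual $a$ (for one new individual, if there are
none). The answer does not change, since $F'$ has to contain $F$ and can always be
interpreted as $F^\II\cup\Ind$.

\section{From partially finite to finite models}
\label{sec:reduction}

In this section we remove the distinction between finite and partially finite
models, at the price of rewriting the query. Fix $\KB$, $F$, and a UCQ $Q$ whose CQs
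have at most $n$ variables each. In line with our terminology, a variable $x$ of a
CQ is critical if the CQ contains the atom $F(x)$. An atom $r(x,y)$ is said to
\emph{enter} $y$.

\begin{definition}
A CQ is an \emph{$F$-forest} if each non-critical variable is entered by at most one
atom and each directed cycle, loops included, visits a critical variable. The UCQ
$Q_F$ consists of all $F$-forests $p$ over $\Sigma$, with variables among
$x_1,\dots,x_{2n}$, such that $p^*\models Q$.
\end{definition}

\begin{theorem}
\label{thm:reduction}
$\KB\models_F Q$ if and only if $\KB\models_\fin Q_F$.
\end{theorem}

The two implications are Lemmas~\ref{lem:unravel} and~\ref{lem:filter} below.

\subsection{Unravelling}

\begin{lemma}
\label{lem:unravel}
If $Q_F$ has a finite countermodel, then $Q$ has a partially finite one.
\end{lemma}

\begin{proof}
Let $\JJ$ be a finite countermodel for $Q_F$. We define an interpretation $\UU$
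whose elements are the paths $w=c\,r_1d_1\cdots r_kd_k$ in $\JJ$, with $k\geq0$, in
which $c$ is critical and $d_1,\dots,d_k$ are not. We call $c$ the \emph{root} of
$w$, and give $w$ the type of its final element $\last(w)$. For every $w$ and every
$r$-successor $d$ of $\last(w)$ in $\JJ$, we put one $r$-edge into $\UU$:
\begin{itemize}
\item the \emph{tree edge} $(w,\,w\,r\,d)$, if $d$ is not critical;
\item the \emph{return edge} $(w,d)$, if $d$ is critical.
\end{itemize}
As $\JJ$ is transitive, $\last$ is a homomorphism $\UU^*\to\JJ$, and
$\UU^*\models\TB$ by Fact~\ref{fact:pullback}. The critical elements of $\UU^*$ are
exactly those of $\JJ$. They keep their types and the edges between them, and they
include all individuals. So $\UU^*$ is a partially finite model of $\KB$.

Suppose that some $q\in Q$ has a match $\pi$ in $\UU^*$. Let $X$ consist of the
values of $\pi$ and their roots, so that $|X|\leq2n$. Let $p$ be the CQ whose
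variables are the elements of $X$, with their types from $\UU$, and whose binary
atoms are the following:
\begin{enumerate}
\item[(a)] $r(w,c)$ for each return $r$-edge $(w,c)$ with $w,c\in X$;
\item[(b)] $r(w,w')$ whenever $w'\in X$ is non-critical, $w$ is its longest proper
prefix in $X$, and the tree path from $w$ to $w'$ consists of $r$-edges only, and of
just one if $r$ is non-transitive.
\end{enumerate}
A non-critical variable is entered by at most one atom, and this atom comes from a
shorter path. Hence $p$ is an $F$-forest. All its atoms hold in $\UU^*$, so $\last$
is a match of $p$ in $\JJ$.

We claim that $\pi$ is a match of $q$ in $p^*$. Unary atoms are clear. For an atom
$r(x,y)$ of $q$, take a non-empty $r$-path from $\pi(x)$ to $\pi(y)$ in $\UU$, of
length one if $r$ is non-transitive. If it uses a return edge, let $c$ be the target
of the last one. Then $c$ is the root of $\pi(y)$, so $c\in X$. Moreover,
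$(\last(\pi(x)),c)\in r^\JJ$, so we can replace the part of the path up to this
point with the single return edge $(\pi(x),c)$, which is an atom of kind~(a). What
remains, in either case, is a path of tree edges between elements of $X$. Cutting it
at all elements of $X$ gives atoms of kind~(b). Thus $p$ contains a non-empty
$r$-path from $\pi(x)$ to $\pi(y)$, of length one if $r$ is non-transitive. This
proves the claim.

Consequently $p\in Q_F$, up to the names of its variables. This contradicts
$\JJ\not\models Q_F$.
\end{proof}

\subsection{Filtration}

Once the images of its critical variables are fixed, an $F$-forest can be described
by concepts. In a partially finite model there are finitely many ways to fix these
images, so a single filtration can preserve all the resulting concepts. The size of
the filtration will play no role.

\begin{lemma}
\label{lem:filter}
If $Q$ has a partially finite countermodel, then $Q_F$ has a finite one.
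\end{lemma}

\begin{proof}
Let $\II$ be a partially finite countermodel for $Q$. For each $c\in F^\II$ add a
fresh concept name $O_c$ with $O_c^\II=\{c\}$. Given $p\in Q_F$ and a map $\eta$
from the critical variables of $p$ to $F^\II$, define for each variable $x$ of $p$
the concept
\[
C^{p,\eta}_x\;=\;\bigsqcap_{A(x)\in p}A
\;\;\sqcap\bigsqcap_{\substack{r(x,y)\in p\\ y\text{ critical}}}\exists r.O_{\eta(y)}
\;\;\sqcap\bigsqcap_{\substack{r(x,y)\in p\\ y\text{ non-critical}}}\exists r.C^{p,\eta}_y\,.
\]
The recursion ends because there is no cycle of non-critical variables. Let $\Gamma$
consist of all concepts $C^{p,\eta}_x$, all names $O_c$, the concepts $B$,
$\exists r.B$, and $\exists r.\neg B$ for $r,B\in\Sigma$, and all their subconcepts.
Since $F^\II$ is finite, so is $\Gamma$.

For $d\in\Delta^\II$ let $[d]=\{C\in\Gamma\mid d\in C^\II\}$. The finite
interpretation $\JJ$ has the sets $[d]$ as its elements, and $[d]\in A^\JJ$ iff
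$A\in[d]$, for each concept name $A\in\Gamma$. We let $([d],[e])\in r^\JJ$ iff for
every $\exists r.C\in\Gamma$,
\begin{itemize}
\item $C\in[e]$ implies $\exists r.C\in[d]$, and
\item if $r$ is transitive, then $\exists r.C\in[e]$ implies $\exists r.C\in[d]$.
\end{itemize}
These conditions make $\JJ$ transitive. Since $\II$ is transitive, $d\mapsto[d]$ is
a homomorphism. By induction on $C\in\Gamma$ we get
\begin{equation}
\label{eq:truth}
[d]\in C^\JJ\quad\text{iff}\quad d\in C^\II\,.
\end{equation}
The only non-trivial case is that of $\exists r.C$, where the first bullet gives the
left-to-right implication and the homomorphism gives the converse.
By~\eqref{eq:truth} for $B$, $\exists r.B$, and $\exists r.\neg B$, we have
$\JJ\models\TB$. The names $O_c$ make $d\mapsto[d]$ injective on critical elements,
and hence on individuals. So $\JJ\models\KB$, once $[a]$ is renamed to $a$ for each
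$a\in\Ind$.

Suppose that some $p\in Q_F$ has a match $\pi$ in $\JJ$. For each critical variable
$x$ we have $\pi(x)=[\eta(x)]$ for a unique $\eta(x)\in F^\II$. Write $C_x$ for
$C^{p,\eta}_x$. Following the recursion, we see that $\pi(x)\in C_x^\JJ$ for all
$x$. By~\eqref{eq:truth}, each $C_x^\II$ is non-empty, and it contains $\eta(x)$ if
$x$ is critical.

We now choose elements $\rho(y)\in C_y^\II$. For critical $y$ let $\rho(y)=\eta(y)$.
Then go through the non-critical variables $y$ in topological order. If no atom
enters $y$, choose any element of $C_y^\II$. Otherwise exactly one atom $r(x,y)$
does, and we choose an $r$-successor of $\rho(x)$ in $C_y^\II$, which exists because
$\rho(x)\in C_x^\II$. Under $\rho$, the atoms entering non-critical variables hold
by this choice, and all other atoms hold by the first two groups of conjuncts in the
concepts $C_x$. Thus $\rho$ is a homomorphism $p\to\II$, and also $p^*\to\II$, as
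$\II$ is transitive. Since $p^*\models Q$, we obtain $\II\models Q$, a
contradiction.
\end{proof}

\section{Finite countermodels}
\label{sec:finite}

We turn to finite entailment. The UCQ $Q_F$ may contain exponentially many CQs, but
each of them has few variables, and our bounds must reflect this. Fix a UCQ $P$ over
$\Sigma$ and a number $m\geq2$ such that
\begin{equation}
\label{eq:m}
\|\KB\|\leq m\,,\qquad|\Sigma|\leq m\,,\qquad
P\text{ uses only the variables }x_1,\dots,x_{m-1}\,.
\end{equation}
Our aim is to represent finite countermodels for $P$ by sets of trees of height at
most $2m$, whose nodes are interpretations with at most $N=(m+1)^{m+2}$ elements.

\subsection{Small sets of witnesses}

A set $S\subseteq\Delta^\II$ \emph{contains $r$-witnesses} for $d$ if $d$ has an
$r$-successor in $B^\II\cap S$ for every concept name $B$ with
$d\in(\exists r.B)^\II$. The next lemma is the only place where we use the
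finiteness of a given countermodel.

\begin{lemma}
\label{lem:witnesses}
Let $\II$ be finite and transitive. For each element $d$ and role name $r$ there is
a set $S_r(d)$ of at most $(m+1)^m$ $r$-successors of $d$ that contains
$r$-witnesses for $d$ and, if $r$ is transitive, also for all its own elements.
\end{lemma}

\begin{proof}
If $r$ is non-transitive, pick one successor for each relevant $B$. Let $r$ be
transitive. The pairs $(e,e')\in r^\II$ with $(e',e)\notin r^\II$ form a strict
partial order; extend it to a linear order $<$ on $\Delta^\II$. For
$e\in(\exists r.B)^\II$ let $f_B(e)$ be the greatest $r$-successor of $e$ in
$B^\II$. Let $S_r(d)$ consist of the last elements of all sequences
$d=d_0,d_1,\dots,d_k$ with $k\geq1$ and $d_i=f_{B_i}(d_{i-1})$ for some concept
names $B_1,\dots,B_k$. This is a set of $r$-successors of $d$, and it contains the
required witnesses.

To bound its size, suppose that $B_i=B_j$ for some $i<j$. Then $d_j$ is an
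$r$-successor of $d_{i-1}$ in $B_i^\II$, so $d_j\leq d_i$. Since
$(d_i,d_j)\in r^\II$, the choice of the order forces $(d_j,d_i)\in r^\II$. Hence
$d_i$ is an $r$-successor of $d_{j-1}$ in $B_j^\II$, and so $d_i\leq d_j$. Thus
$d_i=d_j$, and the steps $i+1,\dots,j$ can be left out. It follows that each element
of $S_r(d)$ is obtained from a sequence of distinct concept names. There are at most
$(m+1)^m$ such sequences.
\end{proof}

\subsection{Networks and windows}

By Lemma~\ref{lem:witnesses}, an element reached along a transitive role can find
its witnesses for this role in the same small set. So we never need to leave such a
set along the transitive role by which we entered it. We build this into a
definition.

\begin{definition}
A \emph{network} consists of pairwise disjoint transitive interpretations with at
most $N$ elements each, called \emph{tiles}, and of \emph{links} $(x,r,M)$, where
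$x$ is an element of a tile, $r$ is a role name, and $M$ is a tile. There is at most
one link for each pair $(x,r)$. We view the network as an interpretation: the union
of its tiles together with, for each link $(x,r,M)$, $r$-edges from $x$ to all
elements of $M$. We require that
\begin{itemize}
\item[$(\ast)$] if $(x,t,M)$ is a link and $t$ is transitive, then $x$ has no
incoming $t$-edge.
\end{itemize}
\end{definition}

Every network is transitive. Indeed, let $(x,y)$ and $(y,z)$ be $t$-edges with $t$
transitive. By~$(\ast)$, the second edge belongs to a tile $M$. The first either
belongs to $M$ or comes from a link $(x,t,M)$, and in both cases $(x,z)$ is a
$t$-edge.

Think of a link $(x,r,M)$ as an arc from the tile of $x$ to $M$. If these arcs
arrange the tiles into a directed tree, without parallel arcs, we speak of a
\emph{tree network}. The \emph{level} of a tile, and of each of its elements, is
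then its distance from the root tile. For a tile $M$ of a tree network $\WW$, let
$\WW[M,k]$ be the tree network formed by $M$, its descendants at distance at most
$k$, and the links between them. An isomorphism of networks must respect tiles and
links.

\begin{definition}
A \emph{window} is a tree network of height at most $2m$. It is \emph{good} if it
does not satisfy $P$ and none of its elements at levels $0,\dots,2m-1$ violates an
inclusion of $\TB$. A set $\Wset$ of windows
\begin{itemize}
\item \emph{supports} a window $\WW$ if for each tile $M$ at level $m$ of $\WW$
there is $\WW'\in\Wset$, with root tile $R$, such that $\WW[M,m]$ is isomorphic to
$\WW'[R,m]$;
\item is \emph{closed} if it supports all its members;
\item \emph{covers the ABox} if the root tile of some member satisfies $\AB$, after
a bijective renaming of its elements.
\end{itemize}
\end{definition}

\subsection{From countermodels to windows}

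\begin{lemma}
\label{lem:towindows}
If $P$ has a finite countermodel, then some closed set of good windows covers the
ABox.
\end{lemma}

\begin{proof}
Let $\II$ be a finite countermodel. We unravel it into a tree network $\UU$, using
two kinds of tiles, both with types inherited from $\II$.
\begin{itemize}
\item For each role name $r$ let $D_r=\Ind\cup\bigcup_{a\in\Ind}S_r(a)$. The tile
$R$ has domain $\Ind\cup\bigcup_rD_r$, and $r^R=r^\II\cap(D_r\times D_r)$ for each
$r$.
\item If $S_r(d)\neq\emptyset$, the tile $M_r(d)$ has domain $S_r(d)$, the $r$-edges
of $\II$ within this set, and no other edges.
\end{itemize}
These interpretations are transitive and have at most $m+m^2(m+1)^m\leq N$ elements,
and $R$ satisfies $\AB$. Start with $R$ as the root tile and proceed level by level.
Let $x$ be a copy of $d\in\Delta^\II$ and let $r$ be a role name. If there is a
concept name $B$ such that $d\in(\exists r.B)^\II$ but $x$ has no $r$-successor in
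$B$ within its own tile, add a fresh copy $M$ of $M_r(d)$ and the link $(x,r,M)$.

If $x$ has an incoming $t$-edge with $t$ transitive, then $x$ lies in the part $D_t$
of $R$ or in a copy of some $M_t(d)$. By Lemma~\ref{lem:witnesses}, it has
$t$-witnesses in its own tile and gets no $t$-link. So $(\ast)$ holds and $\UU$ is a
network. As $S_r(d)$ consists of $r$-successors of $d$, mapping copies to originals
is a homomorphism $\UU\to\II$. Hence $\UU\not\models P$, and $\UU\models\TB$ by
Fact~\ref{fact:pullback}.

Let $\Wset$ consist of the windows $\UU[M,2m]$ for all tiles $M$ of $\UU$. Each of
them is good, because it is contained in $\UU$ and its elements at levels
$0,\dots,2m-1$ keep all their successors. The set is closed, since the subtree at a
tile $M'$ at level $m$ of such a window is $\UU[M',m]$, which is the top part of
$\UU[M',2m]$. Finally, $\Wset$ covers the ABox because it contains $\UU[R,2m]$.
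\end{proof}

\subsection{From windows to countermodels}

For the converse we fold the windows, redirecting the links that lead to level $2m$
back to level $m$ (Figure~\ref{fig:fold}). A match has too few variables to occupy
all the levels in between, and at an unoccupied level the folding can be undone.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.2cm,y=0.85cm,>=stealth,font=\small,
  pt/.style={circle,fill,inner sep=1.3pt}]
\fill[black!12] (2.4,-2)--(1.4,-4)--(3.4,-4)--cycle;
\fill[black!12] (7,0)--(6,-2)--(8,-2)--cycle;
\draw (2,0)--(0,-4)--(4,-4)--cycle;
\draw (7,0)--(5,-4)--(9,-4)--cycle;
\draw[dotted] (-0.3,0) node[left]{$0$}--(9.2,0);
\draw[dotted] (-0.3,-2) node[left]{$m$}--(9.2,-2);
\draw[dotted] (-0.3,-4) node[left]{$2m$}--(9.2,-4);
\node[pt,label=above:{$x$}] (x) at (2.4,-3.35) {};
\node[pt] (z) at (2.4,-4) {};
\node[pt,label=above:{$\sigma(x)$}] (sx) at (7,-1.35) {};
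\node[pt,label=below:{$y$}] (y) at (7,-2) {};
\draw[->,dashed] (x)--(z);
\draw[->] (sx)--(y);
\draw[->,thick] (x) to[bend right=10] (y);
\end{tikzpicture}
\caption{The shift $\sigma$ maps the left shaded tree onto the right one. The dashed
edge is replaced with the new edge $(x,y)$.}
\label{fig:fold}
\end{figure}

\begin{lemma}
\label{lem:fold}
Suppose that all CQs in $P$ are connected. If some closed set of good windows covers
the ABox, then $P$ has a finite countermodel.
\end{lemma}

\begin{proof}
There are finitely many windows up to isomorphism, so we can take the set to be
finite. Let $\DD$ be the disjoint union of its members. Since the CQs in $P$ are
connected, $\DD\not\models P$. For each tile at level $m$, fix an isomorphism from
its subtree onto the top part of a window in $\DD$, as provided by closedness. Let
$\sigma$ be the union of these isomorphisms. It is defined on all elements at levels
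$m,\dots,2m$, decreases levels by $m$, maps tiles onto tiles, and preserves types
and all edges between these elements.

Obtain $\JJ$ from $\DD$ by deleting the tiles at level $2m$ and replacing each link
$(x,r,M)$ to a deleted tile with $(x,r,\sigma(M))$. Call the edges produced by the
replacement links \emph{new}; all other edges of $\JJ$ are edges of $\DD$. By the
properties of $\sigma$,
\begin{itemize}
\item[$(\dagger)$] if $(x,y)$ is a new $r$-edge, then $x$ is at level $2m-1$, $y$ is
at level $m$, and $(\sigma(x),y)\in r^\DD$.
\end{itemize}
In particular, the target of a new $r$-edge already had an incoming $r$-edge in
$\DD$. The sources and roles of links have not changed, so $(\ast)$ still holds.
Thus $\JJ$ is a network, and therefore transitive. Each element of $\JJ$ has, for
each $r$, the same set of types of $r$-successors as in $\DD$. As the windows are
good, $\JJ\models\TB$. The root tiles are intact, so after a renaming $\JJ$ is a
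finite model of $\KB$.

Suppose that some $p\in P$ has a match $\pi$ in $\JJ$. Since $p$ has fewer than $m$
variables, some level $j\in\{m,\dots,2m-1\}$ contains no value of $\pi$. Define
\[
\pi'(z)=\begin{cases}
\sigma(\pi(z))&\text{if the level of $\pi(z)$ is greater than $j$,}\\
\pi(z)&\text{if it is smaller than $j$.}
\end{cases}
\]
We check that $\pi'$ is a match of $p$ in $\DD$. Unary atoms hold because $\sigma$
preserves types. Consider an edge $(x,y)$ used by $\pi$ for a binary atom. If it is
an edge of $\DD$, then the levels of $x$ and $y$ differ by at most one and neither
equals $j$. So $\sigma$ is applied to both ends or to neither, and the result is an
edge of $\DD$ with the same role. If the edge is new, then $m<j<2m-1$, so $\sigma$
is applied to $x$ only, and we conclude by~$(\dagger)$. Hence $\DD\models P$, a
contradiction.
\end{proof}

\section{The decision procedure}
\label{sec:algorithm}

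Windows have only exponential size, so we can afford to list them all and to
evaluate queries on them by brute force.

\begin{lemma}
\label{lem:complexity}
Given $\KB$, $P$, and $m$ satisfying~\eqref{eq:m}, one can decide
$\KB\models_\fin P$ in time $2^{2^{\poly(m)}}$.
\end{lemma}

\begin{proof}
A CQ fails in an interpretation iff one of its connected components does. So $P$ has
a finite countermodel iff this is true of some UCQ obtained by selecting one
component from each CQ in $P$. By~\eqref{eq:m} we have $|P|\leq2^{\poly(m)}$, so
there are at most $m^{|P|}\leq2^{2^{\poly(m)}}$ selections. We try them all, and
from now on assume that the CQs in $P$ are connected.

A tile has at most $Nm$ children, so a window has at most
$E=N(Nm+1)^{2m}\leq2^{\poly(m)}$ elements and is described by $\poly(E)$ bits. We
list all such descriptions and keep those of good windows. Then we repeatedly
discard a window that is not supported by the current set, until there is none. What
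remains is the greatest closed set of good windows, up to isomorphism. By
Lemmas~\ref{lem:towindows} and~\ref{lem:fold}, it covers the ABox iff
$\KB\not\models_\fin P$.

The procedure makes $2^{\poly(E)}$ tests for matches, isomorphisms, and renamings.
Each is done by trying all maps between two sets with at most $E$ elements. The total
time is $2^{\poly(E)}$.
\end{proof}

We can now derive the main theorem of~\cite{GMPRS}.

\begin{theorem}
\label{thm:main}
For the description logic \Slogic, partially finite entailment is \twoexp-complete,
both for conjunctive queries and for their unions.
\end{theorem}

\begin{proof}
Preprocess the input as in Section~\ref{sec:prelim}. Let $n\geq1$ bound the number
of variables in each CQ of $Q$, and put $m=\max(\|\KB\|,|\Sigma|,2n+1)$, which is
polynomial in the size of the input. We compute $Q_F$ in exponential time, by
inspecting all CQs over $\Sigma$ with variables among $x_1,\dots,x_{2n}$.
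Condition~\eqref{eq:m} holds for $P=Q_F$, so Theorem~\ref{thm:reduction} and
Lemma~\ref{lem:complexity} give the upper bound.

For the lower bound we use Theorem~1 of~\cite{IJMM}: deciding whether a CQ holds in
all models of an \Slogic{} KB is \twoexp-hard. This is the special case of our
problem in which $F$ occurs neither in the KB nor in the query, since $F$ can then
be made empty in any countermodel.
\end{proof}

\paragraph{A remark on the earlier criterion.}
The algorithm in Section~5 of the extended version of~\cite{GMPRS} reports
non-entailment if there is a piecewise elementary interpretation $\mathcal{G}$ whose
unravelling is a model of $\KB$ and whose blow-up $\mathcal{G}_n$ does not satisfy
the query. As we read the definitions, this criterion needs an adjustment. For the
KB from Section~\ref{sec:intro}, let $\mathcal{G}$ have two $A$-elements $a$ and
$b$, the $t$-edges $(a,b)$ and $(b,b)$, and a separate $r$-successor in $F$ for each
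of $a$ and $b$. Its unravelling is a model of the KB. In $\mathcal{G}_n$ the loop
becomes a long cycle whose elements have private $r$-successors. There are no
$t$-loops and no element has two $r$-predecessors, so
$\mathcal{G}_n\not\models q_2$. Yet we have seen that $\KB\models_Fq_2$. The point
is that the elements of an infinite $t$-chain must also share the critical elements
that they reach along other roles. Our proof does not use this criterion, and it
accounts for such sharing by letting many atoms enter a critical variable.

\section{Conclusion}
\label{sec:conclusion}

For \Slogic, partially finite entailment of a query is finite entailment of the
small $F$-forests that imply it, and finite entailment can be decided by looking at
trees of bounded height. Together these two observations give the optimal \twoexp{}
bound. The reduction relies on filtration, and so on the finite model property of
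the logic. It therefore says nothing about $\mathcal{ALCIF}$, proposed for further
study in~\cite{GMPRS}, where a KB can have partially finite models without having
finite ones.

\end{document}
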